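\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\wD}{\widetilde{\mathrm{D}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pdim}{\operatorname{pdim}}
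\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}
\newcommand{\Bracket}[1]{\left[\begin{matrix}#1\end{matrix}\right]}

\title[Tensor complexes by splicing]{Tensor complexes by splicing:
A short proof of acyclicity and equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tensor complexes of Berkesch Zamaere, Erman, Kummini, and Sam extend the Koszul, Eagon--Northcott, and Buchsbaum--Rim complexes to tensors of any order. Their main theorem states that, for a pinching weight, such a complex is a pure equivariant resolution of a Cohen--Macaulay module and is minimal over every field.

We give a short proof of this theorem. The resolution is spliced from the long exact cohomology sequences of the syzygy sheaves of a Koszul complex. No choices are made, so equivariance over $\ZZ$ is automatic. The proof treats all pinching weights at once and uses no spectral sequences, Tate resolutions, or representation theory.
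\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A list of elements of a commutative ring determines a Koszul complex, and a matrix determines an Eagon--Northcott complex~\cite{EN} and a Buchsbaum--Rim complex~\cite{BR}. Berkesch Zamaere, Erman, Kummini, and Sam~\cite{BEKS} placed all of these in one family. To the universal tensor $\phi$ of size $a\times b_1\times\dots\times b_n$ and a weight $w\in\ZZ^{n+1}$ they attach a \defi{tensor complex} $F(\phi,w)_\bullet$ over the polynomial ring $S$ generated over $\ZZ$ by the entries of $\phi$.

In this paper we give a short proof of their main result. It says that tensor complexes share the good properties of the classical complexes when $w$ is a \defi{pinching weight} (Definition~\ref{def:pinching}).

\begin{thm}[{\cite[Theorem~1.2]{BEKS}}]\label{thm:main}
Let $w$ be a pinching weight for $\phi$.
\begin{compactenum}[\rm (i)]
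\item $F(\phi,w)_\bullet$ is a graded free resolution, and the module $M(\phi,w)$ that it resolves is Cohen--Macaulay.
\item $F(\phi,w)_\bullet$ is uniformly minimal over $\ZZ$: for every field $\Bbbk$, the complex $F(\phi,w)_\bullet\otimes_\ZZ\Bbbk$ is a minimal free resolution.
\item $F(\phi,w)_\bullet$ is pure: each term is generated in one degree.
\item $F(\phi,w)_\bullet$ is equivariant for $\GL_a\times\GL_{b_1}\times\dots\times\GL_{b_n}$.
\end{compactenum}
\end{thm}

The proof in~\cite{BEKS} has two stages. Parts (i)--(iii) come from the geometric method of Kempf, Lascoux, and Weyman~\cite{Kempf,Lascoux}, \cite[Theorem~5.1.2]{Weyman}, extended to $\ZZ$. That method involves choices, so part (iv) needs a separate argument~\cite[\S4]{BEKS}. An equivariant map is written down and shown to be saturated. It is shown to square to zero by means of the Pieri and Cauchy formulas and Schur--Weyl duality, and it is then compared with a minimal resolution through a multiplicity-one lemma. The details are given for balanced tensor complexes, and the general case is described there as a variant. The passage is not formal, since multiplicity one can fail for a pinching weight (Example~\ref{ex:4222}).

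We replace both stages by one elementary statement, Proposition~\ref{prop:splice}. Its closest predecessor is due to Eisenbud and Schreyer~\cite[Proposition~5.3]{ES}, who push a resolution forward along one projective space at a time by a spectral sequence; see~\cite[\S3]{BEK} for an exposition. A different route goes through Tate resolutions. Cox and Materov~\cite{CM} use them to make the geometric method functorial in characteristic zero, and Fl{\o}ystad~\cite{Floystad} extends this to any field and recovers tensor complexes. That route rests on the Bernstein--Gelfand--Gelfand correspondence and on a comparison theorem with the geometric method.

The twisted Koszul complex that we use, the computation of its cohomology, and the dimension count for the Cohen--Macaulay property are taken from~\cite{ES,BEKS}. Chasing cohomology through the short exact sequences of a resolution is also standard; see~\cite[Appendix~B]{Lazarsfeld}. Our contribution is the observation that, for a pinching weight, this chase alone produces the whole resolution over $\ZZ$, together with its differentials and its group action.

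\subsection{Splicing a tensor complex}

Consider a tensor of size $5\times2\times2$ and the weight $w=(0,0,2)$. The tensor gives five bilinear forms on $\Spec S\times\PP^1\times\PP^1$. Let $\KK_\bullet$ be their Koszul complex twisted by $\cO(0,2)$, and let $\cZ_l=\coker(\KK_{l+1}\to\KK_l)$. Each of these sheaves has cohomology in at most one degree:
\[
\begin{array}{c|cccccc}
l&0&1&2&3&4&5\\ \hline
\KK_l&\rH^0&-&\rH^1&-&\rH^2&\rH^2\\
\cZ_l&\rH^0&\rH^0&\rH^1&\rH^1&\rH^2&\rH^2
\end{array}
\]
The row for $\KK_l$ is the K\"unneth formula. The row for $\cZ_l$ follows from it by one induction from each end. The long exact sequences therefore break into
\begin{align*}
0\to\rH^0(\cZ_1)\to\rH^0(\KK_0)\to\rH^0(\cZ_0)\to0,&\qquad \rH^0(\cZ_1)\cong\rH^1(\cZ_2),\\
0\to\rH^1(\cZ_3)\to\rH^1(\KK_2)\to\rH^1(\cZ_2)\to0,&\qquad \rH^1(\cZ_3)\cong\rH^2(\cZ_4),\\
0\to\rH^2(\KK_5)\to\rH^2(\KK_4)\to\rH^2(\cZ_4)\to0.&
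\end{align*}
Splicing these gives the tensor complex
\[
S^3\longleftarrow S(-2)^{10}\longleftarrow S(-4)^{15}\longleftarrow S(-5)^8\longleftarrow0 .
\]
It is a resolution by construction, and it is equivariant because every arrow above is canonical.

\subsection{Outline}

We recall the definitions in \S\ref{sec:notation}. The proof of Theorem~\ref{thm:main} occupies \S\S\ref{sec:splice}--\ref{sec:pinching}. The rest of the paper is not needed for it. In \S\ref{sec:differentials} we show that the equivariant differential is unique up to sign, and we recover the explicit formulas of~\cite[\S4]{BEKS}. In \S\ref{sec:example} we give the example mentioned above.

\section{Notation and the definition of $F(\phi,w)_\bullet$}\label{sec:notation}

We write $[u,v]$ for the set of integers $l$ with $u\le l\le v$. Let $A,B_1,\dots,B_n$ be free $\ZZ$-modules of positive ranks $a,b_1,\dots,b_n$. Fix a basis $\alpha_1,\dots,\alpha_a$ of $A$ and a basis $y_{j,1},\dots,y_{j,b_j}$ of each $B_j$. For $J=(s_1,\dots,s_n)$, put $y_J=y_{1,s_1}\cdots y_{n,s_n}$.

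Let $X=A\otimes B_1^*\otimes\dots\otimes B_n^*$, with basis $x_{k,J}=\alpha_k\otimes y_J^*$, and let $N$ be its rank. Let $S=\ZZ[x_{k,J}]$ be the symmetric algebra of $X$, with the standard grading. We view the universal tensor $\phi$ as the list of multilinear forms
\[
f_k=\sum_J x_{k,J}\,y_J,\qquad 1\le k\le a.
\]
Put $\bA=\Spec S$ and $\PP=\PP(B_1)\times\dots\times\PP(B_n)$, where $\PP(B)=\Proj\Sc^\bullet B$. Let $\pi\colon\bA\times\PP\to\bA$ be the projection, and let $Z\subseteq\bA\times\PP$ be the zero scheme of $f_1,\dots,f_a$.

\subsection{Equivariance and cohomology conventions}

Let $G=\GL(A)\times\GL(B_1)\times\dots\times\GL(B_n)$, a group scheme over $\ZZ$. A map is \defi{equivariant} if, after base change to any commutative ring $R$, it commutes with $G(R)$. The map $A\to X\otimes B_1\otimes\dots\otimes B_n$ given by $\alpha_k\mapsto f_k$ is equivariant, since it is adjoint to the identity of $X$.

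For $B$ free of rank $b$, write $\wD^m(B^*)=(\Sc^mB)^*\otimes\det B^*$ for the twisted divided power. The line bundle $\cO(m)$ on $\PP(B)$ has no cohomology if $-b<m<0$. Otherwise its only nonzero cohomology group is
\begin{equation}\label{eq:serre}
\rH^0=\Sc^mB\quad(m\ge0)\qquad\text{or}\qquad \rH^{b-1}=\wD^{-m-b}(B^*)\quad(m\le-b).
\end{equation}
These identifications hold over any noetherian base ring and are natural in $B$ \cite[Theorem~III.5.1, Exercise~III.8.4]{Hartshorne}. The groups are free, so by the K\"unneth formula the cohomology of a line bundle on $\PP$ is the tensor product of the cohomologies of its factors.

\subsection{Tensor complexes}\label{subsec:def}

Fix $w=(w_0,\dots,w_n)\in\ZZ^{n+1}$. Let $\KK_\bullet$ be the Koszul complex of $f_1,\dots,f_a$ on $\bA\times\PP$, twisted so that
\[
\KK_l=\textstyle\bigwedge^lA\otimes S(-l-w_0)\otimes\cO_\PP(w_1-l,\dots,w_n-l),\qquad 0\le l\le a.
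\]
Pushing forward along the affine map $\bA\times\PP\to\PP$ preserves cohomology and makes $\KK_\bullet$ a complex of sheaves of graded $S$-modules. This is how cohomology groups are graded below.

In~\cite[Definition~2.4]{BEKS}, $F(\phi,w)_\bullet$ is a complex of graded free $S$-modules such that
\begin{equation}\label{eq:def}
F(\phi,w)_i=\bigoplus_{t\ge0}\rH^t(\KK_{i+t})\qquad\text{and}\qquad F(\phi,w)_\bullet\simeq\mathbf{R}\pi_*\KK_\bullet,
\end{equation}
and $M(\phi,w)$ is the cokernel of its first differential. The differentials depend a priori on choices. We will construct a complex satisfying~\eqref{eq:def} and show that every other is isomorphic to it, so we do not assume that one exists.

\begin{defn}[{\cite[Definition~5.1]{BEKS}}]\label{def:pinching}
Put $I_j=[w_j+1,w_j+b_j-1]$. The weight $w$ is a \defi{pinching weight} if $w_1<\dots<w_n$ and the sets $I_1,\dots,I_n$ are pairwise disjoint subsets of $[0,a]$. In that case we write
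\[
D=[0,a]\smallsetminus(I_1\cup\dots\cup I_n)=\{d_0<\dots<d_p\},\qquad p=a-\sum_{j=1}^n(b_j-1).
\]
\end{defn}

\section{Resolutions from syzygy sheaves}\label{sec:splice}

The following proposition is the heart of the proof. In it, $\KK_\bullet$ and $D$ are arbitrary.

\begin{prop}\label{prop:splice}
Let $0\leftarrow\cZ_0\leftarrow\KK_0\leftarrow\dots\leftarrow\KK_a\leftarrow0$ be an exact sequence of abelian sheaves on a topological space. Let $D=\{d_0<\dots<d_p\}\subseteq[0,a]$, and let $q(l)$ be the number of elements of $[0,l-1]\smallsetminus D$. Assume that
\[
\rH^t(\KK_l)=0\quad\text{unless $l\in D$ and $t=q(l)$,}
\]
and put $F_i=\rH^{q(d_i)}(\KK_{d_i})$. Then $\rH^t(\cZ_0)=0$ for $t>0$, and there is a canonical exact sequence
\[
0\longleftarrow\rH^0(\cZ_0)\longleftarrow F_0\xleftarrow{\ \partial_1\ }F_1\longleftarrow\cdots\xleftarrow{\ \partial_p\ }F_p\longleftarrow0.
\]
Each of its maps is a composite of maps induced on cohomology and inverses of connecting homomorphisms.
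\end{prop}

\begin{proof}
For $1\le l\le a$ let $\cZ_l$ be the image of $\KK_l\to\KK_{l-1}$, and let $\cZ_{a+1}=0$. We use the long exact sequences of
\[
0\to\cZ_{l+1}\to\KK_l\to\cZ_l\to0,\qquad 0\le l\le a.
\]
Note that $q(l+1)=q(l)$ if $l\in D$, and $q(l+1)=q(l)+1$ otherwise. We claim that
\begin{equation}\label{eq:staircase}
\rH^t(\cZ_l)=0\quad\text{for }t\ne q(l).
\end{equation}

If $t>q(l)$, then $\rH^t(\KK_l)=0$, so $\rH^t(\cZ_l)$ injects into $\rH^{t+1}(\cZ_{l+1})$, and $t+1>q(l+1)$. Descending induction from $\cZ_{a+1}=0$ gives the vanishing above $q(l)$.

If $t<q(l+1)$, then $\rH^t(\KK_l)=0$, so $\rH^{t-1}(\cZ_l)$ surjects onto $\rH^t(\cZ_{l+1})$, and $t-1<q(l)$. Ascending induction from $q(0)=0$ gives the vanishing below $q(l)$.

Put $M_l=\rH^{q(l)}(\cZ_l)$. If $l\notin D$, then $\KK_l$ has no cohomology, so the connecting homomorphism $M_l\to M_{l+1}$ is an isomorphism. If $l=d_i$, then by~\eqref{eq:staircase} the long exact sequence reduces to
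\[
0\to M_{l+1}\to F_i\to M_l\to0.
\]
Since $M_0=\rH^0(\cZ_0)$ and $M_{a+1}=0$, these sequences splice into the required one, with
\begin{equation}\label{eq:differential}
\partial_i\colon F_i\twoheadrightarrow M_{d_i}\cong M_{d_{i-1}+1}\hookrightarrow F_{i-1}.
\end{equation}
\end{proof}

To compare this resolution with others, we use a well-known rigidity property.

\begin{lemma}\label{lem:rigid}
Let $R$ be a commutative ring and let $e_0<e_1<\cdots$ be integers. Let $F_\bullet$ and $F'_\bullet$ be graded free resolutions of the same $(S\otimes R)$-module, with $F_i$ and $F'_i$ generated in degree $e_i$. Then the identity of the module has exactly one degree-zero lift $F'_\bullet\to F_\bullet$, and this lift is an isomorphism.
\end{lemma}

\begin{proof}
A lift exists, and any two differ by a homotopy of degree zero. Every degree-zero map $F'_i\to F_{i+1}$ vanishes, because $F_{i+1}$ is zero in degree $e_i$. Hence the lift is unique. By the same uniqueness, the lift in the other direction is its inverse.
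\end{proof}

\section{Tensor complexes with pinching weights}\label{sec:pinching}

We now prove Theorem~\ref{thm:main}, together with the description of the terms given in \cite[Theorem~5.3]{BEKS}.

\begin{thm}\label{thm:structure}
Let $w$ be a pinching weight. A complex satisfying~\eqref{eq:def} exists and is unique up to isomorphism. Its nonzero terms are $F(\phi,w)_i=V_i\otimes S(-d_i-w_0)$ for $0\le i\le p$, where
\begin{equation}\label{eq:terms}
V_i=\bigwedge^{d_i}A\ \otimes\bigotimes_{j:\,w_j<d_i}\wD^{d_i-w_j-b_j}(B_j^*)\ \otimes\bigotimes_{j:\,w_j\ge d_i}\Sc^{w_j-d_i}B_j,
\end{equation}
and it satisfies Theorem~\ref{thm:main}. If $p\ge0$, then $M(\phi,w)$ and all of its base changes to fields are Cohen--Macaulay of codimension $p$.
\end{thm}

\begin{proof}
\emph{The Koszul complex.} The open set $y_J\ne0$ of $\bA\times\PP$ is an affine space over $\ZZ$ with $N+\sum_j(b_j-1)$ coordinates. On it,
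\[
f_k/y_J=x_{k,J}+\sum_{J'\ne J}x_{k,J'}\,y_{J'}/y_J,
\]
so we may replace the coordinates $x_{1,J},\dots,x_{a,J}$ by $f_1/y_J,\dots,f_a/y_J$. Hence $\KK_\bullet$ resolves a line bundle $\cZ_0$ on $Z$, and $Z$ is covered by affine spaces of relative dimension $N-p$ over $\ZZ$. Put $M=\rH^0(\cZ_0)$.

\smallskip
\emph{Acyclicity and purity.} If $l\in I_j$, then $\cO(w_j-l)$ has no cohomology on $\PP(B_j)$, so $\KK_l$ has none. If $l\in D$, then for each $j$ either $l\le w_j$ or $l\ge w_j+b_j$. By~\eqref{eq:serre}, the $j$th factor has cohomology only in degree $0$ in the first case, and only in degree $b_j-1=|I_j|$ in the second. Thus $\KK_l$ has cohomology only in degree
\[
\sum_{j:\,w_j+b_j\le l}|I_j|=\bigl|[0,l-1]\smallsetminus D\bigr|=q(l).
\]
The first equality holds because the $I_j$ are disjoint subsets of $[0,a]$. For $l=d_i$, this cohomology is $F_i=V_i\otimes S(-d_i-w_0)$. Proposition~\ref{prop:splice} now gives a resolution $F_\bullet$ of $M$. Its maps are $S$-linear of degree zero, as are all induced maps and connecting homomorphisms. So $F_\bullet$ is a pure graded free resolution.

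\smallskip
\emph{Identification with $F(\phi,w)_\bullet$.} We have $d_i-q(d_i)=i$, so $F_\bullet$ has the terms prescribed in~\eqref{eq:def}. Since $\cZ_0$ has no higher cohomology, $\mathbf{R}\pi_*\KK_\bullet\simeq M\simeq F_\bullet$. Any other complex satisfying~\eqref{eq:def} is therefore a resolution of $M$ with the same terms, and is isomorphic to $F_\bullet$ by Lemma~\ref{lem:rigid}. In particular $M=M(\phi,w)$. If $p=-1$, then $F_\bullet=0$ and we are done, so assume $p\ge0$.

\smallskip
\emph{Uniform minimality.} The sheaf $\cZ_0$ has no $\ZZ$-torsion, so $M$ has none and is flat over $\ZZ$. Hence $F_\bullet\otimes\Bbbk$ resolves $M\otimes\Bbbk$ for every field $\Bbbk$. It is minimal because the entries of $\partial_i$ have degree $d_i-d_{i-1}>0$. In particular $M\otimes\Bbbk\ne0$.

\smallskip
\emph{The Cohen--Macaulay property.} The support of $M$ lies in the closed set $\pi(Z)$. Over a field $\Bbbk$ we have $\dim\pi(Z_\Bbbk)\le\dim Z_\Bbbk=N-p$, so every prime in the support of $M\otimes\Bbbk$ has height at least $p$. The same is true for $M$, since the height of a prime of $S$ is at least its height in its fiber over $\Spec\ZZ$. Let $(T,E)$ be the localization of $(S,M)$ or of $(S\otimes\Bbbk,M\otimes\Bbbk)$ at a prime in the support. The ring $T$ is regular and $\pdim E\le p$, so the Auslander--Buchsbaum formula \cite[Theorem~19.9]{Eisenbud} gives
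\[
\dim E\le\dim T-p\le\dim T-\pdim E=\depth E.
\]
Thus $E$ is Cohen--Macaulay of codimension $p$.

\smallskip
\emph{Equivariance.} Let $R$ be the coordinate ring of $G$ and let $g\in G(R)$ be the universal element. The ring $R$ is flat over $\ZZ$, and cohomology commutes with flat base change \cite[Proposition~III.9.3]{Hartshorne}. So Proposition~\ref{prop:splice}, applied to $\KK_\bullet\otimes R$, yields $F_\bullet\otimes R$. Since $\alpha_k\mapsto f_k$ is equivariant, $g$ acts compatibly on $(\bA\times\PP)_R$ and on the complex $\KK_\bullet\otimes R$. It therefore acts on the sheaves $\cZ_l\otimes R$ and on their long exact sequences, and so it commutes with each map in~\eqref{eq:differential}. By the naturality of~\eqref{eq:serre}, its action on $F_i\otimes R$ is the standard one on $V_i\otimes S\otimes R$. Every point of $G$, over any ring, is a specialization of $g$. Hence $F_\bullet$ is equivariant.
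\end{proof}

\section{Uniqueness and explicit form of the differentials}\label{sec:differentials}

We keep the notation of \S\ref{sec:pinching}, and give $M$ the action of $G$ induced from $F_0$.

\begin{prop}\label{prop:unique}
Suppose that an equivariant differential $\partial'_\bullet$ and an equivariant augmentation make the modules $F_i$ into a graded free resolution of $M$. Then $\partial'_i=\pm\partial_i$ for every $i$.
\end{prop}

\begin{proof}
Let $u\colon(F_\bullet,\partial')\to(F_\bullet,\partial)$ be the isomorphism of Lemma~\ref{lem:rigid}. For $g\in G(\QQ)$, the map $gug^{-1}$ also lifts the identity of $M\otimes\QQ$, so it equals $u$. Thus $u_i$ restricts to an automorphism of the lattice $V_i$ that commutes with $G(\QQ)$. By~\eqref{eq:terms}, $V_i\otimes\QQ$ is absolutely irreducible. So $u_i$ is a scalar, and this scalar is $\pm1$.
\end{proof}

Next we read off a formula from~\eqref{eq:differential}. Fix $i\ge1$ and put $d=d_{i-1}$ and $e=d_i-d$. If $e=1$, then $\partial_i$ is the map induced by the Koszul differential $\KK_{d+1}\to\KK_d$.

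Suppose instead that $e\ge2$ and that $[d+1,d+e-1]$ is a single interval $I_j$, so that $w_j=d$ and $b_j=e$. Write $f_k=\sum_{s=1}^e m_{k,s}\,y_{j,s}$, where $m_{k,s}$ does not involve the variables of $B_j$. For an $e$-element set $L\subseteq[1,a]$, let $\Delta_L$ be the maximal minor of $(m_{k,s})$ with rows in $L$. The $j$th tensor factors of $V_i$ and $V_{i-1}$ are $\det B_j^*$ and $\Sc^0B_j$, and we identify both with $\ZZ$. For $K\subseteq[1,a]$, let $\alpha_K$ be the corresponding basis element of $\bigwedge^{|K|}A$. Let $\sgn(L,K\smallsetminus L)$ be the sign defined by $\alpha_L\wedge\alpha_{K\smallsetminus L}=\pm\alpha_K$.

\begin{prop}\label{prop:formula}
In this situation, up to an overall sign,
\[
\partial_i(\alpha_K\otimes v)=\sum_{L\subseteq K,\ |L|=e}\sgn(L,K\smallsetminus L)\ \alpha_{K\smallsetminus L}\otimes\Delta_L\cdot v.
\]
Here $v$ lies in the cohomology of the factors $\PP(B_{j'})$ with $j'\ne j$. Their variables act on it in the usual way, by multiplication on symmetric powers and by contraction on divided powers.
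\end{prop}

\begin{proof}
Let $\cC_\bullet$ be the Koszul complex of $y_{j,1},\dots,y_{j,e}$ tensored with $\KK_d$, so that $\cC_s=\bigwedge^sB_j\otimes\cO_{\PP(B_j)}(-s)\otimes\KK_d$. It is exact, and $\cC_1,\dots,\cC_{e-1}$ have no cohomology. The matrix $m=(m_{k,s})$ expresses the $f_k$ in terms of the $y_{j,s}$, so $\bigwedge^\bullet m$ is a map between their Koszul complexes. By coassociativity of comultiplication in $\bigwedge^\bullet A$, the maps
\[
\theta_s\colon\KK_{d+s}\to\cC_s,\qquad
\alpha_K\mapsto\sum_{L\subseteq K,\ |L|=s}\sgn(L,K\smallsetminus L)\,({\textstyle\bigwedge^s}m)(\alpha_L)\otimes\alpha_{K\smallsetminus L},
\]
for $s\ge0$, form a map of complexes with $\theta_0$ the identity. It induces maps from $\cZ_{d+s}$ to the image of $\cC_s\to\cC_{s-1}$, and for $s=1$ this is the inclusion $\cZ_{d+1}\subseteq\KK_d$. Naturality of connecting homomorphisms in~\eqref{eq:differential} gives $\partial_i=c^{-1}\circ\rH^{q(d_i)}(\theta_e)$, where
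\[
c\colon\rH^{q(d)}(\cC_0)\xrightarrow{\ \sim\ }\rH^{q(d)+e-1}(\cC_e)
\]
is the composite of the connecting homomorphisms of $\cC_\bullet$. The differential of $\cC_\bullet$ involves only $\PP(B_j)$. So, up to sign, $c$ is the identity on the other K\"unneth factors and an isomorphism $\ZZ\to\ZZ$ on the $j$th. The formula for $\theta_e$ finishes the proof.
\end{proof}

These two cases cover every differential of a balanced tensor complex, and they recover \cite[Definition~4.5]{BEKS}. When a gap in $D$ is a union of several nonempty intervals $I_j$, the differential is still given by~\eqref{eq:differential}, but we do not offer a closed formula.

\section{An example with adjacent intervals}\label{sec:example}

\begin{example}\label{ex:4222}
Take a tensor of size $4\times2\times2\times2$ and $w=(0,0,1,2)$. Then $I_j=\{j\}$ for $j=1,2,3$, and $D=\{0,4\}$. We list the factors for $A,B_1,B_2,B_3$ in a column, as in~\cite{BEKS}. The tensor complex is the $6\times6$ matrix of quartics
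\[
\Bracket{\wedge^0\\ \Sc^0\\ \Sc^1\\ \Sc^2}\xleftarrow{\ \ \partial_1\ \ }\Bracket{\wedge^4\\ \wD^2\\ \wD^1\\ \wD^0}(-4)\longleftarrow0.
\]

We count the equivariant maps $V_1\to V_0\otimes\Sc^4X$ over $\QQ$, writing $\bS_\mu$ for Schur functors. By Cauchy's formula, $\bigwedge^4A$ occurs in $\Sc^4X$ with multiplicity space $W=\bigwedge^4(B_1^*\otimes B_2^*\otimes B_3^*)$. We also have
\[
V_1\otimes V_0^*={\textstyle\bigwedge^4}A\otimes\bigoplus_{\mu\in\{(3,1),(2,2)\}}\bS_{(3,1)}B_1^*\otimes\bS_\mu B_2^*\otimes\bS_{(3,1)}B_3^*.
\]
By Schur--Weyl duality, the summand indexed by $\mu$ occurs in $W$ as often as the character of the conjugate partition $\mu'$ occurs in
\[
\chi_{(3,1)}^2=\chi_{(4)}+\chi_{(3,1)}+\chi_{(2,2)}+\chi_{(2,1,1)}.
\]
This is once for each $\mu$, so the equivariant maps form a space of dimension two.

Thus the analogue of the multiplicity-one statement \cite[Lemma~4.7]{BEKS} fails for this pinching weight. Moreover $\det\partial_1\ne0$, so a general equivariant map $F_1\to F_0$ is injective and is not proportional to $\partial_1$. Uniqueness of the equivariant differential must therefore be understood as in Proposition~\ref{prop:unique}, among resolutions of $M(\phi,w)$. The proof of Theorem~\ref{thm:structure} applies to this example unchanged.
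\end{example}

\end{document}
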